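\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ol}{\overline}
\newcommand{\p}[1]{\langle #1 \rangle}

\begin{document}
\title[Free Objects by Evaluation]{Free Objects in Triangular Matrix Varieties: a Short Proof by Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kambites represented the free objects in the monoid and semigroup varieties generated by the $n \times n$ upper triangular matrices over a commutative semiring inside a quiver algebra. We give a short, self-contained proof of this theorem in full generality. We show that the whole quiver algebra embeds in a direct power of the matrix semiring, with the proposed free generators becoming the coordinate functions. No description of the identities of triangular matrices is needed, and the known description follows. We also treat the associated representations with fewer variables and in semidirect products. These fail over some semirings; we prove them under a hypothesis which covers infinite fields and the tropical semifield, and hence the bicyclic variety.
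\end{abstract}

The identities of the monoid $UT_n(S)$ of upper triangular matrices over a commutative semiring $S$ have received much attention since Izhakian and Margolis \cite{IM} found a non-trivial one for $n=2$ and $S$ the tropical semifield $\mathbb{T}$. Daviaud, Johnson and Kambites \cite{DJK} characterised the identities of $UT_n(\mathbb{T})$ by equalities of polynomial functions, and showed that for $n=2$ they are those of the bicyclic monoid. Johnson and Fenner \cite{JF} extended the characterisation to every $S$, and Volkov \cite{V} has since given a combinatorial criterion in the Boolean case.

Kambites \cite{K} assembled the polynomial functions attached to a word $w$ into one element $\rho(w)$ of a quiver algebra. His main theorem \cite[Theorem~2.12]{K} says that the image of $\rho$ is a free object in the variety generated by $UT_n(S)$.\footnote{All numbering from, and comments on, \cite{K} refer to the arXiv version.} The proof, which is the only one we know of, begins in \cite{JF}. There each entry of an arbitrary product of matrices is expanded as a sum over scattered subwords and paths, and a criterion for identities is deduced. In \cite{K} the criterion is transferred to all paths of the quiver by automorphisms permuting the variables, and $\rho$ is shown to be a morphism by counting occurrences of each monomial. A substitution argument then places the image in the variety.

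Our proof (Theorem~\ref{thm_main}) works with the quiver algebra itself rather than with words. Every element of the algebra can be \textit{evaluated} at a family of upper triangular matrices: the diagonal entries give values to the variables, and the other entries give weights to the edges. Evaluation is a morphism, it takes the generators to the chosen matrices, and the evaluations together separate points. These three facts give the theorem at once. The expansion over scattered subwords, the criterion for identities, the automorphisms and the substitution argument all drop out, and the only matrices we ever multiply are two matrix units.

The ingredients have precedents. That coordinate functions generate a free object goes back to Birkhoff \cite{B}, and is the principle behind generic matrices. Our evaluations come from the usual correspondence between representations of a quiver and modules over its algebra. Their unweighted form is used, together with multilinearisation, by Berele, Cerulli Irelli, De Loera Ch\'avez and Pascucci \cite{BCDP} to compare the identities of quiver algebras and matrix algebras over fields of characteristic $0$. The matrices with which we separate points are essentially the test matrices of \cite{DJK} and \cite[Theorem~2.2]{JF}; a Boolean version appears in \cite[Lemma~2.2]{V}, where it is traced to Pin and Straubing. Lemma~\ref{lemma_rho} is \cite[Lemma~2.11]{K}, proved by the same cutting of paths but without counting monomials. Our contribution is to apply the test matrices to the whole algebra through morphisms, which makes the rest of the earlier argument unnecessary.

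Three sections follow. Section~\ref{sec_defs} fixes terminology, and Section~\ref{sec_free} contains the complete proof. Section~\ref{sec_reduce} applies the same method to the two smaller representations stated in \cite[Theorems~3.2 and~3.5]{K}. It shows that they need a hypothesis on $S$, and proves them under one which holds for $\mathbb{T}$.

\section{Semirings, Quivers and Varieties}\label{sec_defs}

Throughout, $S$ is a commutative semiring with $0 \neq 1$, in which $0$ is a multiplicative zero. For $n \geq 1$ we put $[n] = \{1, \dots, n\}$. The set $UT_n(S)$ is a semiring, and so in particular a monoid under multiplication. We write $E_{ij}$ for the matrix with $1$ in position $(i,j)$ and $0$ elsewhere.

For a set $X$ of variables, $\ol{S[X]}$ denotes the semiring of \textit{polynomial functions} $S^X \to S$, under pointwise operations. Two of its elements are equal exactly when they agree at every point of $S^X$.

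A \textit{quiver} is a directed graph, in which loops and multiple edges are allowed. Its paths include an empty path $\p{i}$ at each vertex $i$. Let $R$ be a commutative semiring and $\Gamma$ a quiver with finitely many vertices. The \textit{quiver algebra} $R\Gamma$ is the semiring of finite formal sums $p = \sum_\pi p_\pi \pi$ of paths, with coefficients $p_\pi \in R$. Its multiplication is extended by distributivity from the rule
$$(f\alpha)(g\beta) \ = \ \begin{cases} (fg)\,\alpha\beta & \textrm{if the path $\beta$ starts where the path $\alpha$ ends,} \\ 0 & \textrm{otherwise,} \end{cases}$$
where $f, g \in R$. Its identity element is $\sum_i \p{i}$.

The monoid [semigroup] \textit{variety generated by} $U$ is the smallest class containing $U$ and closed under direct products, submonoids [subsemigroups] and morphic images. These operations preserve identities, so every member satisfies all the identities of $U$. A member $F$ is \textit{free} on a subset $Y$ if every map from $Y$ to a member of the variety extends uniquely to a morphism on $F$. The \textit{rank} of $F$ is then $|Y|$.

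\section{Free objects by evaluation in matrices}\label{sec_free}

Fix $n \geq 1$ and an alphabet $\Sigma$, finite or infinite. We first recall the construction from \cite{K}. Let
$$X = \{ \sigma_i \mid \sigma \in \Sigma, \ i \in [n] \} \quad \textrm{and} \quad R = \ol{S[X]}.$$
Let $\Gamma^0$ be the quiver on $[n]$ with one edge $\p{i \xrightarrow{\sigma} j}$, labelled $\sigma$, for each $\sigma \in \Sigma$ and each $i \leq j$. Let $\Gamma$ be $\Gamma^0$ without its loops.

For a path $\tau$ in $\Gamma^0$, let $\ol{\tau}$ be the path in $\Gamma$, with the same endpoints, left by deleting the loops. Let $\mu_\tau \in R$ be the product having one factor $\sigma_i$ for each time $\tau$ traverses a loop $\p{i \xrightarrow{\sigma} i}$. Define
$$\rho \ : \ \Sigma^* \to R\Gamma, \quad w \ \mapsto \sum_{\tau \textrm{ labelled } w} \mu_\tau \, \ol{\tau}.$$
In the language of \cite{K}, the paths $\tau$ labelled $w$ with $\ol{\tau} = \pi$ are the $\pi$-$w$-ambles, and the coefficient of $\pi$ in $\rho(w)$ is $f_\pi^w$. For a single letter,
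\begin{equation}\label{eq_gen}
\rho(\sigma) \ = \ \sum_{i} \sigma_i \p{i} \ + \ \sum_{i<j} \p{i \xrightarrow{\sigma} j}.
\end{equation}

\begin{lemma}\label{lemma_rho}
The map $\rho$ is a morphism to the multiplicative monoid of $R\Gamma$.
\end{lemma}
\begin{proof}
The empty word maps to $\sum_i \p{i}$. The product $(\mu_\tau \ol{\tau})(\mu_{\tau'} \ol{\tau'})$ equals $\mu_{\tau\tau'} \ol{\tau\tau'}$ if $\tau'$ starts where $\tau$ ends, and is $0$ otherwise. A path labelled $uv$ is, in exactly one way, a path labelled $u$ followed by a path labelled $v$. Hence $\rho(u)\rho(v) = \rho(uv)$.
\end{proof}

An \textit{assignment} is a family $A = (A_\sigma)_{\sigma \in \Sigma}$ of matrices in $UT_n(S)$. To give an assignment is the same as to choose, independently,
\begin{itemize}
\item a point $d_A \in S^X$, namely $\sigma_i \mapsto (A_\sigma)_{ii}$; and
\item a \textit{weight} in $S$ for each edge $\p{i \xrightarrow{\sigma} j}$ of $\Gamma$, namely $(A_\sigma)_{ij}$.
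\end{itemize}
For a path $\pi$ from $i$ to $j$ in $\Gamma$, let $A(\pi)$ be $E_{ij}$ times the product of the weights of the edges of $\pi$. In particular $A(\p{i}) = E_{ii}$. \textit{Evaluation at $A$} is the map
$$\theta_A \ : \ R\Gamma \to UT_n(S), \quad p \ \mapsto \ \sum_\pi p_\pi(d_A) \, A(\pi).$$

\begin{lemma}\label{lemma_eval}
Each $\theta_A$ is a semiring morphism, and $\theta_A(\rho(\sigma)) = A_\sigma$ for all $\sigma \in \Sigma$.
\end{lemma}
\begin{proof}
The map $\theta_A$ preserves sums, $0$ and $1$. Since $S$ is commutative, scalars commute with matrices. Since $E_{ij}E_{kl}$ is $E_{il}$ for $j=k$ and $0$ otherwise, $A(\alpha)A(\beta)$ is $A(\alpha\beta)$ if $\beta$ starts where $\alpha$ ends, and $0$ otherwise. So $\theta_A$ preserves the products $(f\alpha)(g\beta)$, and by distributivity all products. Finally, \eqref{eq_gen} gives $\theta_A(\rho(\sigma)) = \sum_{i \leq j} (A_\sigma)_{ij} E_{ij} = A_\sigma$.
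\end{proof}

\begin{lemma}\label{lemma_separate}
Let $\pi$ be a path from $i$ to $j$ in $\Gamma$, and let $x \in S^X$. There is an assignment $A$ with $d_A = x$ such that $\theta_A(p)_{ij} = p_\pi(x)$ for every $p \in R\Gamma$.
\end{lemma}
\begin{proof}
Take $d_A = x$, and give weight $1$ to the edges of $\pi$ and weight $0$ to all other edges of $\Gamma$. Vertices strictly increase along $\pi$, so $\pi$ is the only path from $i$ to $j$ made of edges of $\pi$. It is therefore the only path contributing to the $(i,j)$ entry of $\theta_A(p)$, and it contributes $p_\pi(x)$.
\end{proof}

The main theorem now follows.

\begin{theorem}[{Kambites \cite[Theorem~2.12]{K}}]\label{thm_main}
For every commutative semiring $S$, every $n \geq 1$ and every alphabet $\Sigma$, the set $\rho(\Sigma^*)$ [respectively, $\rho(\Sigma^+)$] is a multiplicative submonoid [subsemigroup] of $R\Gamma$. It is free of rank $|\Sigma|$, on the elements $\rho(\sigma)$, in the monoid [semigroup] variety generated by $UT_n(S)$.
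\end{theorem}
\begin{proof}
Write $U = UT_n(S)$, and let $W$ be $\Sigma^*$ [$\Sigma^+$]. By Lemma~\ref{lemma_rho}, $\rho(W)$ is the submonoid [subsemigroup] generated by the $\rho(\sigma)$. These are distinct, since by Lemma~\ref{lemma_eval} they can be evaluated to any matrices we please.

The map $p \mapsto (\theta_A(p))_A$ from $R\Gamma$ to a direct power of $U$ is a morphism by Lemma~\ref{lemma_eval}, and is injective by Lemma~\ref{lemma_separate}. So $\rho(W)$ lies in the variety.

By Lemmas~\ref{lemma_rho} and~\ref{lemma_eval}, $\theta_A \circ \rho$ is the morphism which substitutes $A_\sigma$ for each letter $\sigma$. Hence if $u, v \in W$ and $\rho(u) = \rho(v)$, then $u=v$ is an identity of $U$, and so of every member $M$ of the variety. Given elements $m_\sigma \in M$, let $g : W \to M$ be the morphism with $g(\sigma) = m_\sigma$. Then $\rho(w) \mapsto g(w)$ is a well-defined morphism taking each $\rho(\sigma)$ to $m_\sigma$. It is the only one, because the $\rho(\sigma)$ generate $\rho(W)$.
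\end{proof}

\begin{remark}
Since the maps $\theta_A$ separate points and $\theta_A \circ \rho$ is substitution of $A$, an identity $u=v$ holds in $UT_n(S)$ if and only if $\rho(u) = \rho(v)$. This is the criterion of \cite{DJK,JF}, in the form \cite[Theorems~2.6 and~2.9]{K}, from which the earlier proof starts.
\end{remark}

\begin{remark}
The maps $\theta_A$ also preserve addition. With semiring terms in place of words, the same proof therefore shows that the subsemiring of $R\Gamma$ generated by the $\rho(\sigma)$ is free on them in the semiring variety generated by $UT_n(S)$.
\end{remark}

\section{Fewer Variables and the $2 \times 2$ Case}\label{sec_reduce}

Now let $n \geq 2$, and let $X'$ be $X$ without the variables $\sigma_n$. Setting every $\sigma_n$ to $1$ in each coefficient defines a semiring morphism $\lambda : R\Gamma \to \ol{S[X']}\,\Gamma$. It is asserted in \cite[Theorem~3.2]{K} that Theorem~\ref{thm_main} remains true with $\lambda\rho$ in place of $\rho$. Evaluation shows exactly what $\lambda\rho$ represents. Let $UT'_n(S)$ be the monoid of matrices in $UT_n(S)$ with $(n,n)$ entry $1$.

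\begin{proposition}\label{prop_reduced}
The monoid $\lambda\rho(\Sigma^*)$ [semigroup $\lambda\rho(\Sigma^+)$] is free of rank $|\Sigma|$, on the elements $\lambda\rho(\sigma)$, in the monoid [semigroup] variety generated by $UT'_n(S)$.
\end{proposition}
\begin{proof}
An assignment $A$ has all its matrices in $UT'_n(S)$ exactly when $d_A$ takes every $\sigma_n$ to $1$. By the definition of $\theta_A$ and Lemma~\ref{lemma_separate}, we have $\lambda(p) = \lambda(q)$ if and only if $\theta_A(p) = \theta_A(q)$ for all such $A$. These $\theta_A$ therefore induce morphisms $\lambda\rho(\Sigma^*) \to UT'_n(S)$ which separate points and take $\lambda\rho(\sigma)$ to $A_\sigma$. As $UT'_n(S)$ has more than one element, the proof of Theorem~\ref{thm_main} applies with $U = UT'_n(S)$.
\end{proof}

The two varieties can differ.

\begin{example}\label{example_fail}
Let $n=2$ and $a \in \Sigma$. For $k \geq 1$ the definition gives
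$$\lambda\rho(a^k) \ = \ a_1^k \p{1} + (1 + a_1 + \dots + a_1^{k-1}) \p{1 \xrightarrow{a} 2} + \p{2}.$$
The coefficients are functions, so $\lambda\rho(a^2) = \lambda\rho(a)$ over the Boolean semifield, and $\lambda\rho(a^3) = \lambda\rho(a)$ over the field $\mathbb{Z}_2$. But the matrix $E_{12}$ falsifies both $a^2 = a$ and $a^3 = a$. Thus \cite[Theorem~3.2]{K} is false for these semirings. So is \cite[Theorem~3.5]{K}, whose generators are morphic images of the $\lambda\rho(\sigma)$. The argument there restores the variables $\sigma_n$ term by term, which is valid for formal polynomials but not in general for functions.
\end{example}

Say that $S$ has \textit{dense units} if any two polynomials in one variable which agree at all invertible elements of $S$ agree on all of $S$. Infinite fields have dense units. So does $\mathbb{T} = (\mathbb{R} \cup \{-\infty\}, \max, +)$, since its only non-invertible element is $-\infty$, where the value of a polynomial is the limit of its values at real points. The next proof adapts the scaling argument of \cite[Section~2]{DJK}.

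\begin{theorem}\label{thm_reduced}
If $S$ has dense units, then $\lambda\rho(\Sigma^*)$ [respectively, $\lambda\rho(\Sigma^+)$] is free of rank $|\Sigma|$, on the elements $\lambda\rho(\sigma)$, in the monoid [semigroup] variety generated by $UT_n(S)$.
\end{theorem}
\begin{proof}
Varieties are determined by their identities \cite{B}. So by Proposition~\ref{prop_reduced} it is enough to show that every identity $u=v$ of $UT'_n(S)$ holds in $UT_n(S)$.

Suppose a letter occurs $k$ times in $u$ and $l$ times in $v$, say with $k \leq l$. Substituting $\mathrm{diag}(t,1,\dots,1)$ for it, and the identity matrix for the other letters, gives $t^k = t^l$ for all $t \in S$. Hence $t^{l-k} = 1$ for all invertible $t$, and so also for $t=0$. This forces $k=l$.

Multiplying the matrix substituted for a letter by a scalar thus multiplies both sides of the identity by the same scalar. It follows that $u=v$ holds under every substitution of upper triangular matrices whose $(n,n)$ entries are invertible. The entries of both sides are polynomials in these finitely many $(n,n)$ entries, once the other entries are fixed. Applying the hypothesis to one of them at a time removes the condition of invertibility.
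\end{proof}

Finally let $n=2$, and identify each variable $\sigma_1$ with $\sigma$. Let $P$ be the additive monoid of $\ol{S[\Sigma]}$, and $N$ the multiplicative monoid of monomial functions in $\ol{S[\Sigma]}$. Form the semidirect product $P^\Sigma \rtimes N$, with multiplication
$$(b,m)(b',m') \ = \ (b + mb', \, mm').$$
Let $e_\sigma \in P^\Sigma$ have $1$ in coordinate $\sigma$ and $0$ elsewhere.

\begin{corollary}\label{cor_semidirect}
If $S$ has dense units, then the submonoid [subsemigroup] of $P^\Sigma \rtimes N$ generated by the pairs $(e_\sigma, \sigma)$ is free on them in the monoid [semigroup] variety generated by $UT_2(S)$.
\end{corollary}
\begin{proof}
The pairs $(b,m)$ with $b$ finitely supported form a submonoid. The map
$$(b,m) \ \mapsto \ m\p{1} + \sum_\sigma b_\sigma \p{1 \xrightarrow{\sigma} 2} + \p{2}$$
embeds it in the multiplicative monoid of $\ol{S[\Sigma]}\,\Gamma$, as one sees by multiplying two such sums. It takes $(e_\sigma,\sigma)$ to $\lambda\rho(\sigma)$, so Theorem~\ref{thm_reduced} applies.
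\end{proof}

\begin{remark}
For $S = \mathbb{T}$ the monoid $P^\Sigma$ is a semilattice, and by \cite[Theorem~4.1]{DJK} the bicyclic monoid satisfies the same semigroup identities as $UT_2(\mathbb{T})$. Theorem~\ref{thm_reduced} and Corollary~\ref{cor_semidirect} therefore establish both descriptions given in \cite{K} of the free objects in the bicyclic variety.
\end{remark}

\end{document}
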